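# Discrete $\mathcal{PT}$-symmetric vortex solitons on star graphs: Higher charges, sharp bounds, and stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $\mathcal{PT}$-symmetric star graph with four discrete nonlinear Schrödinger edges was recently found to carry a vortex of unit charge, and it was asked whether larger junctions allow higher charges. We answer this question for $2m$ edges and two natural extensions of the four-site vertex. A ring vertex supports every charge $1\le|\ell|\le m-1$, and we prove spectral stability of these vortices on the infinite lattice at positive gain and coupling. If every gain site of the vertex is coupled to every loss site, the largest charge near the anticontinuum limit is exactly $\lfloor 2m/3\rfloor$. Both six-edge junctions therefore support charge two.

## 1. Introduction

Gain and loss need not destroy stationary waves. When they are arranged in a parity-time ($\mathcal{PT}$) symmetric way, a lattice can have a real spectrum and families of solitons, as optical experiments have confirmed [1,2]. For a chain of gain-loss dimers, Konotop, Pelinovsky and Zezyulin [3] obtained such solitons by continuation from the anticontinuum limit.

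States on closed loops have been studied for four-site plaquettes [4], rings with a gain-loss defect [5], and rings with alternating gain and loss [6], with stability determined mainly numerically. Xu, Kevrekidis and Pelinovsky [7] proved that unit-charge vortices persist on a square lattice, but found none stable. On branched structures, Kartashov [8] computed vortices of charge up to three in conservative star networks whose rays start on a ring.

Akramov, Fayzullaev, Tojakhmadova and Akhmadjanov [9] joined four dimer chains with a Gaussian gain-loss profile and constructed a vortex with $|\ell|=1$. They found its stability windows at zero gain and zero inter-dimer coupling, and treated positive values numerically on truncated edges. They asked whether higher-degree vertices, such as a six-edge junction, can support $|\ell|>1$.

The vertex of [9] is both a ring and a complete bipartite graph. In this work we extend it to $2m$ edges in both ways and prove three results.

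1. On the ring vertex, every charge allowed by the number of sites is carried by a spectrally stable soliton (Theorem 1). For $m=2$ this proves stability of the vortex of [9] at positive gain and coupling, without truncation.
2. At large power, the uniform ring vortex with $|\ell|<m/2$ has the sharp stability threshold $\gamma_0=2\cos^2(\pi\ell/m)$ (Theorem 2).
3. On the complete vertex, gain and loss lower the maximal charge from $m-1$ to $\lfloor2m/3\rfloor$. They also destabilize all vertex solitons near the anticontinuum limit when $m\ge4$ (Theorem 3).

Section 2 defines the model. Section 3 transfers existence and stability from the vertex to the infinite lattice. Sections 4 and 5 treat the two vertices, and Section 6 concludes.

## 2. $\mathcal{PT}$-symmetric discrete nonlinear Schrödinger equation on a star graph

### 2.1. Branched lattices with $2m$ edges

We scale the parameters of [9] to $\kappa_0=g=1$ and write $\kappa=\kappa_1$. The field is $w_{j,r}$, where $j\in\mathbb Z_{2m}$ labels the edge, $r\ge0$ is the distance from the vertex, and $m\ge2$. In the rotating frame,

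$$i\dot w=F(w):=(H-\mu)w+|w|^2w. \tag{1}$$

With $s_j=(-1)^{j+1}$ and $n\ge1$,

$$\begin{aligned}
(Hw)_{j,0}&=is_j\gamma_0w_{j,0}-\sum_{j'\sim j}w_{j',0}-\kappa w_{j,1},\\
(Hw)_{j,2n-1}&=-is_j\gamma_nw_{j,2n-1}-w_{j,2n}-\kappa w_{j,2n-2},\\
(Hw)_{j,2n}&=is_j\gamma_nw_{j,2n}-w_{j,2n-1}-\kappa w_{j,2n+1}.
\end{aligned} \tag{2}$$

Odd vertex sites have gain and even ones have loss. On the **ring vertex**, $j'\sim j$ means $j'=j\pm1$. On the **complete vertex**, it means that $j'-j$ is odd. For $m=2$ both give the model of [9].

The gain-loss profile is $\gamma_n=\gamma_0e^{-n^2/\sigma^2}$ with $0<\sigma\le\infty$. Define

$$\gamma_\infty=\lim_{n\to\infty}\gamma_n,\qquad \Gamma=\sum_{n\ge1}n\,|\gamma_n-\gamma_\infty|. \tag{3}$$

For finite $\sigma$ we have $\gamma_\infty=0$. The uniform profile of [3] is $\sigma=\infty$, where $\gamma_\infty=\gamma_0$ and $\Gamma=0$.

Let $\mathcal P$ be an involutive automorphism of the vertex graph that exchanges gain and loss. The map $(Jw)_{j,r}=\bar w_{\mathcal Pj,r}$ commutes with $F$. A soliton is a nonzero $\ell^2$ solution of $F(w)=0$, and it is $\mathcal{PT}$-symmetric if $Jw=w$. On the ring we take $\mathcal Pj=3-j$.

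### 2.2. Winding number and stability problem

As in [9], the charge is

$$\ell=\frac1{2\pi}\sum_{j=1}^{2m}\operatorname{Arg}\frac{w_{j+1,0}}{w_{j,0}}. \tag{4}$$

We use (4) only when all vertex values are nonzero and every step lies strictly between $-\pi$ and $\pi$. Then $\ell$ is unchanged by small perturbations, and $|\ell|\le m-1$. The symmetry $j\mapsto2-j$ reverses $\ell$, so it suffices to construct one sign.

Perturbations proportional to $e^{-i\omega t}$ are governed by

$$\mathcal L=\begin{pmatrix}H-\mu+2|w|^2&w^2\\-\bar w^2&-(\bar H-\mu+2|w|^2)\end{pmatrix} \tag{5}$$

on $\ell^2\oplus\ell^2$. The growth rate is $\operatorname{Im}\omega$, and we call $w$ spectrally stable if $\mathcal L$ has real spectrum. For a family differentiable in $\mu$, gauge invariance and differentiation of $F(w)=0$ give the Jordan chain

$$\mathcal L\binom{w}{-\bar w}=0,\qquad \mathcal L\binom{\partial_\mu w}{\partial_\mu\bar w}=\binom{w}{-\bar w}. \tag{6}$$

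## 3. Solitons on the branched lattice

### 3.1. Anticontinuum limit and continuation to $\kappa>0$

At $\kappa=0$ the edges split into dimers with eigenvalues $\pm E_n$, where $E_n=\sqrt{1-\gamma_n^2}$. We assume

$$\inf_{n\ge1}|\mu^2-E_n^2|>0, \tag{7}$$

which always holds for $\mu>1$. A *vertex state* $W$ is a solution at $\kappa=0$ supported on $r=0$. We denote the $4m\times4m$ vertex block of its operator (5) by $M$.

We continue $W$ by the symmetry reduction of [3]. Suppose that $W$ is fixed by $J$ and by a finite group of symmetries of (1), each a permutation of edges times a constant phase. Let $X$ be the real Banach space of fields with these symmetries and finite norm $\sup 2^r|w_{j,r}|$. Call $W$ *nondegenerate* if the Jacobian of the vertex equations is invertible on the vertex part of $X$.

In that case (7) makes the full Jacobian invertible on $X$. The implicit function theorem gives a soliton that depends analytically on $\kappa$, $\mu$ and $(\gamma_n)\in\ell^\infty$. It vanishes on the edges at $\kappa=0$, so locally uniformly in the other parameters

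$$|w_{j,r}|\le C\kappa\,2^{-r},\qquad r\ge1. \tag{8}$$

We will use the fact that an isolated part of a spectrum, together with its total multiplicity, persists under perturbations small in norm [10, Ch. IV, §3]. At $\kappa=0$ the spectrum of $\mathcal L$ can accumulate only at $\pm\mu\pm1$. Hence a nonreal eigenvalue of $M$ gives nonreal spectrum for all small $\kappa$.

### 3.2. Linear stability on the infinite lattice

Proving stability requires control of the continuous spectrum as well. For conservative chains, resolvent estimates near the anticontinuum limit were obtained in [11]. Here we use a Birman–Schwinger argument of the kind applied to scalar half-line operators in [12].

Fix reference values of $\mu$, $\gamma_0$ and $\gamma_\infty\in[0,1)$, with reference profile $\gamma_n=\gamma_\infty$ for $n\ge1$. Put $E_\infty=\sqrt{1-\gamma_\infty^2}$.

Let the symmetry group of $W$ be generated by one unitary map $R$ with $JRJ=R^{-1}$. We call the eigenspaces of $R\oplus\bar R$ *sectors*. Both $\mathcal L$ and the antilinear map $J\oplus J$ preserve each sector, and they commute. The spectrum in each sector is therefore symmetric under $\omega\mapsto\bar\omega$.

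Assume the following at the reference values.

- **(S1)** Zero is an eigenvalue of $M$ of algebraic multiplicity two and geometric multiplicity one.
- **(S2)** The other eigenvalues of $M$ are real, and simple within each sector.
- **(S3)** No eigenvalue of $M$ equals any of the four numbers $\pm\mu\pm E_\infty$.

By (S1), the kernel of the vertex Jacobian is spanned by $iW$. This vector is odd under $J$, so $W$ is nondegenerate. Conditions (S1) and (S3) also give (7).

Now let the parameters be close to the reference values, with $\kappa$ and $\Gamma$ small. Then $\mathcal L$ is close in norm to the direct sum of $M$ and constant dimer blocks. Its spectrum lies in small disjoint discs around the eigenvalues of $M$ and the points $\pm\mu\pm E_\infty$.

**Vertex eigenvalues.** The disc around zero has total multiplicity two, which (6) exhausts. Every other disc around an eigenvalue of $M$ contains at most one eigenvalue per sector. That eigenvalue equals its conjugate and is real.

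**Resolvent of an edge.** Let $H_e$ describe one detached edge $r\ge1$ with constant gain-loss $\gamma_\infty$. Let $S$ be the right shift on $\ell^2(\mathbb N)$ and put $B=1+\kappa S$. Separating odd and even sites gives

$$H_e=\begin{pmatrix}\pm i\gamma_\infty&-B\\-B^*&\mp i\gamma_\infty\end{pmatrix},\qquad H_e^2+\gamma_\infty^2=BB^*\oplus B^*B.$$

Here

$$B^*B=1+\kappa^2+\kappa(S+S^*),\qquad BB^*=B^*B-\kappa^2e_1e_1^T.$$

Both have spectrum in $[(1-\kappa)^2,(1+\kappa)^2]$, so $H_e$ has real spectrum for $\kappa<1-\gamma_\infty$.

For such $\kappa$ and nonreal $z$, the number $\zeta=(z^2+\gamma_\infty^2-1-\kappa^2)/\kappa$ lies outside $[-2,2]$. Write $\zeta=\xi+\xi^{-1}$ with $|\xi|<1$. The kernel of $G=(S+S^*-\zeta)^{-1}$ is

$$G_{nn'}=-\sum_{a=0}^{\min(n,n')-1}\xi^{|n-n'|+1+2a},\qquad |G_{nn'}|\le\min(n,n').$$

The rank-one term in $BB^*$ adds $\kappa G_{n1}G_{1n'}/(1-\kappa G_{11})$, of modulus at most one for $\kappa\le1/2$. Since $(H_e-z)^{-1}=(H_e+z)(H_e^2-z^2)^{-1}$, we obtain

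$$\big|(H_e-z)^{-1}_{rr'}\big|\le Cr/\kappa \tag{9}$$

for all nonreal $z$ in a bounded set. The constant does not depend on $\operatorname{Im}z$.

**Absence of nonreal spectrum near the bands.** Let $\mathcal L_e$ be the direct sum of $H_e-\mu$ and $\mu-\bar H_e$ over all edges. The operator $\mathcal L$ is a compact perturbation of $0\oplus\mathcal L_e$. By the Fredholm alternative, any nonreal spectral point $\omega$ is an eigenvalue.

Suppose that $\omega$ lies in a disc around $\pm\mu\pm E_\infty$. By (S3), the vertex block of $\mathcal L-\omega$ has a uniformly bounded inverse. Eliminating the vertex components adds a matrix of order $\kappa^2$ at $r=1$. The edge part $\psi$ of the eigenvector then satisfies

$$[(\mathcal L_e-\omega)\psi]_r=-Z_r\psi_r,\qquad \|Z_r\|\le C\kappa^24^{-r}+|\gamma_{\lceil r/2\rceil}-\gamma_\infty|,$$

where we used (8). Put $A=\sup_r\|\psi_r\|/r<\infty$. Estimate (9) gives

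$$A\le\frac C\kappa\sum_{r\ge1}r\|Z_r\|\,A\le C'\Big(\kappa+\frac\Gamma\kappa\Big)A.$$

If $\kappa$ and $\Gamma/\kappa$ are small, then $\psi=0$, and the vertex components vanish too. We have proved the following.

**Proposition 1.** *Assume (S1)–(S3). There are $\kappa_*,c>0$ and a neighbourhood of the reference values of $(\mu,\gamma_0,\gamma_\infty)$ in which the continued soliton is spectrally stable whenever*

$$0<\kappa<\kappa_*,\qquad \Gamma\le c\kappa. \tag{10}$$

The second inequality is automatic for the uniform profile. For a Gaussian profile it holds if either $\gamma_0$ or $\sigma$ is small enough.

### 3.3. Instability caused by a fixed Gaussian profile

The condition on $\Gamma$ cannot be dropped. Fix $\gamma_0>0$, $\sigma<\infty$ and $\mu>1$, and continue a nondegenerate vertex state. Choose $n\ge2$ such that $\gamma_n<1$ and $E_n-\mu$ is not an eigenvalue of $M$. At $\kappa=0$ this is an isolated semisimple eigenvalue of $\mathcal L$, with one eigenvector on each edge.

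The field on dimer $n$ is $O(\kappa^2)$, so the nonlinear terms there are $O(\kappa^4)$. The first-order eigenvalue shift vanishes. The second-order reduced matrix [10, Ch. II, §2] involves only the dimers $n\pm1$ of the same edge, so it is diagonal. For even $j$ its entry is

$$\nu=\frac{(E_n-i\gamma_n)(E_n+i\gamma_{n+1})}{2E_n(\gamma_{n+1}^2-\gamma_n^2)}+\frac{(E_n+i\gamma_n)(E_n-i\gamma_{n-1})}{2E_n(\gamma_{n-1}^2-\gamma_n^2)}.$$

Thus $\mathcal L$ has an eigenvalue $E_n-\mu+\kappa^2\nu+o(\kappa^2)$, with

$$\operatorname{Im}\nu=\frac12\left(\frac1{\gamma_n+\gamma_{n+1}}-\frac1{\gamma_n+\gamma_{n-1}}\right)>0.$$

**Proposition 2.** *For fixed $\gamma_0>0$, $\sigma<\infty$ and $\mu>1$, every soliton continued from a nondegenerate vertex state is unstable for all sufficiently small $\kappa>0$.*

The stable region computed in [9] therefore cannot extend all the way to $\kappa=0$ at any fixed positive gain.

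## 4. Vortex solitons on the ring vertex

### 4.1. Existence and topological characterization

**Charges $\ell\ne m/2$.** Put $\theta=\pi\ell/m\in(0,\pi)$ and

$$W_j=\sqrt N\exp\!\Big[i\big(j-\tfrac32\big)\theta+\tfrac i2(-1)^j\delta\Big]. \tag{11}$$

This is the phase pattern of a linear supermode of the alternating necklace [13]. The vertex equations reduce to $2\cos\theta\,e^{i\delta}=N-\mu+i\gamma_0$. For $\gamma_0<2|\cos\theta|$ they are solved by

$$\sin\delta=\frac{\gamma_0}{2\cos\theta},\quad |\delta|<\frac\pi2,\qquad \mu=N-2\cos\theta\cos\delta. \tag{12}$$

The state is fixed by $J$ and by $(Rw)_{j,r}=e^{-2i\theta}w_{j+2,r}$. Its phase steps $\theta_j$, from site $j$ to site $j+1$, alternate between $\theta+\delta$ and $\theta-\delta$. It has charge $\ell$ whenever $\theta+|\delta|<\pi$. At small gain the bond currents $2N\sin\theta_j$ all have the same direction.

**Charge $\ell=m/2$.** For even $m$ we repeat the four-site state of [9]. At $\gamma_0=0$ and $\mu>1$,

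$$W=(Q,Q,-P,-P,\;Q,Q,-P,-P,\dots),\qquad PQ=1,\quad P^2+Q^2=\mu+1, \tag{13}$$

with $0<P<Q$. Here $R$ is the shift by four edges. Nondegeneracy is established in Section 4.2.

State (13) has steps equal to $\pi$, so the charge of its continuation needs an argument. For small $\gamma_0>0$ and $\kappa$, the vertex values repeat $(p,\bar p,q,\bar q)$, where $p=|p|e^{ia}$, $q=-|q|e^{ib}$, and $a,b$ are small. Multiply $F(w)=0$ by $\bar w$, take imaginary parts, and sum along edge 1 and along edge 3. By (8),

$$\operatorname{Im}(\bar p^2+\bar p\bar q)=\gamma_0\big(|p|^2+O(\kappa^2)\big)>0,\qquad \operatorname{Im}(\bar q^2+\bar p\bar q)=\gamma_0\big(|q|^2+O(\kappa^2)\big)>0.$$

If $a+b=0$, these inequalities require both $\sin2a<0$ and $\sin2a>0$. Hence $a+b\ne0$, and each period contributes

$$-2(a+b)+2\operatorname{Arg}\big(-e^{i(a+b)}\big)=\pm2\pi$$

to the sum in (4). The charge is well defined, and $|\ell|=m/2$.

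### 4.2. Linear stability at weak gain

We verify (S1)–(S3) at $\gamma_0=\gamma_\infty=0$. Both families are smooth in $\mu$. By (6), condition (S1) therefore follows once zero has algebraic multiplicity two.

**Charges $\ell\ne m/2$.** Linearizing with $w_j=W_j(1+a_j+ib_j)$ gives, for any $\gamma_0$,

$$\dot a=Da+Kb,\qquad \dot b=-(K+2N)a+Db, \tag{14}$$

where

$$\begin{aligned}
(Kz)_j&=\cos\theta_j\,(z_j-z_{j+1})+\cos\theta_{j-1}\,(z_j-z_{j-1}),\\
(Dz)_j&=\sin\theta_j\,(z_j-z_{j+1})-\sin\theta_{j-1}\,(z_j-z_{j-1}).
\end{aligned}$$

At $\gamma_0=0$, the modes $e^{ikj}$ with $k\in(\pi/m)\mathbb Z_{2m}$ give the familiar plane-wave spectrum [14]

$$\omega_\pm(k)=2\sin\theta\sin k\pm\sqrt{f_k},\qquad f_k=\varepsilon_k(\varepsilon_k+2N),\quad \varepsilon_k=2\cos\theta\,(1-\cos k). \tag{15}$$

A sector consists of the modes $k$ and $k+\pi$, and $k=0$ gives the double zero. If $\cos\theta>0$, all other $f_k$ are positive for every $N>0$. If $\cos\theta<0$, they are positive for

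$$0<N<|\cos\theta|\big(1-\cos(\pi/m)\big).$$

For $k\ne0$, the function $f_k$ is affine and nonconstant in $N$. In the ranges just given, (S1)–(S3) can fail in three ways.

- An additional zero eigenvalue requires $f_k(N)=4\sin^2\theta\sin^2k$.
- An eigenvalue $\pm\mu\pm1$ requires $f_k(N)=(N+\text{const})^2$, because $\mu=N-2\cos\theta$.
- A collision within a sector with $\sin k\ne0$ requires $\pm\sqrt{f_k}\pm\sqrt{f_{k+\pi}}=d$, where $d=4\sin\theta\sin k\neq0$. This implies $(d^2+f_k-f_{k+\pi})^2=4d^2f_k$.

Each is a nontrivial polynomial equation in $N$. In the last case this holds because a nonconstant affine function is not the square of an affine function. Only finitely many $N$ are excluded.

For example, take $m=3$, $\ell=2$ and $\mu=9/8$. The nonzero frequencies are

$$\pm\sqrt{7/2},\qquad \pm\tfrac32\pm\sqrt{1/8},\qquad \pm\tfrac32\pm\sqrt{15/8}.$$

They are distinct and irrational, so (S1)–(S3) hold.

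**Charge $\ell=m/2$.** For the real state (13), the values of $\omega^2$ are the eigenvalues of $L_-L_+$, where $L_-=H-\mu+W^2$ and $L_+=L_-+2W^2$ on the vertex. In the sector $z_{j+4}=e^{i\tau}z_j$,

$$L_-=\begin{pmatrix}1-P^2-\sigma_x&-U\\-U^*&P^2-\mu-\sigma_x\end{pmatrix},\qquad \sigma_x=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad U=\begin{pmatrix}0&e^{-i\tau}\\1&0\end{pmatrix}.$$

As $\mu\to\infty$ we have $P^2=\mu^{-1}+O(\mu^{-2})$, and multiplication gives

$$L_-L_+=\begin{pmatrix}2\mu(1-\sigma_x)+O(1)&\mu U+O(1)\\-\mu U^*+O(1)&(\mu+\sigma_x)^2-3+O(\mu^{-1})\end{pmatrix}.$$

For $\omega^2=\mu^2+O(\mu)$, eliminating the upper block leaves $(\mu+\sigma_x)^2-4+O(\mu^{-1})$. For $\omega^2=O(\mu)$, eliminating the lower block leaves $2\mu(1-\sigma_x)+O(1)$. By Rouché's theorem, the four eigenvalues are

$$(\mu\pm1)^2-4+O(\mu^{-1}),\qquad 4\mu+O(1),\qquad O(1). \tag{16}$$

A product of two Hermitian matrices has a real characteristic polynomial, so these separated roots are real and simple.

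To find the sign of the last root, put $d_1=1-P^2$ and $d_2=1-Q^2=P^2-\mu$. Then $d_1d_2=d_1+d_2$, and

$$\det L_-=(d_1d_2)^2-(d_1+d_2)^2+2-2\cos\tau=2-2\cos\tau.$$

Also $\det L_+=4\mu^4(1+o(1))$. The last root is therefore zero for $\tau=0$ and positive in every other sector. No root equals $(\mu\pm1)^2$, so (S1)–(S3) hold for all large $\mu$.

For $m=2$ more is true. The characteristic polynomial of $M$, computed in [9], is

$$\omega^2\big[\omega^2-(\mu-1)(\mu+3)\big]\big[\omega^4-(\mu^2+2\mu+5)\omega^2+4(\mu-1)(\mu-2)(\mu+3)\big].$$

Its roots are real in the windows

$$2<\mu<3+2\sqrt{5-2\sqrt3},\qquad \mu>3+2\sqrt{5+2\sqrt3}. \tag{17}$$

Regard it as a quartic in $\omega^2$. Within (17), conditions (S1)–(S3) can fail only where its discriminant, or its value at $(\mu\pm1)^2$, vanishes. These are polynomials in $\mu$, and by (16) none vanishes identically. Proposition 1 now gives our main result.

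**Theorem 1.** *Let $m\ge2$, $1\le|\ell|\le m-1$ and $\theta=\pi|\ell|/m$. Apart from finitely many exceptions, let $\mu$ be any value in the following range.*

| Charge | Range of $\mu$ |
|---|---|
| $\lvert\ell\rvert<m/2$ | $\mu>-2\cos\theta$ |
| $\lvert\ell\rvert=m/2$ | $\mu$ sufficiently large; for $m=2$, both windows (17) |
| $\lvert\ell\rvert>m/2$ | $2\lvert\cos\theta\rvert<\mu<\lvert\cos\theta\rvert\,(3-\cos(\pi/m))$ |

*Then there are $\gamma_*,\kappa_*,c>0$ with the following property. Whenever $0<\gamma_0<\gamma_*$ and (10) holds, the infinite lattice with a ring vertex has an exponentially localized, $\mathcal{PT}$-symmetric, spectrally stable soliton of charge $\ell$.*

The range of charges is optimal, since (4) always gives $|\ell|\le m-1$.

### 4.3. Linear stability at finite gain

Let $1\le\ell<m/2$ and fix $0<\gamma_0<2\cos\theta$. Put $c_1=\cos(\theta+\delta)$ and $c_2=\cos(\theta-\delta)$. Then $c_2>|c_1|$. In the sector $z_{j+2}=e^{2ik}z_j$, with $0\le k<\pi$, the matrix $K$ has eigenvalues

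$$\Lambda_\pm=c_1+c_2\pm\sqrt{(c_1+c_2)^2-4c_1c_2\sin^2k}.$$

As in [7,15], this phase matrix controls the large-amplitude limit. Rescaling $b$ by $\sqrt{2N}$ turns the matrix of (14) into

$$\sqrt{2N}\left[\begin{pmatrix}0&K\\-1&0\end{pmatrix}+O(N^{-1/2})\right].$$

Thus $\omega/\sqrt{2N}\to\pm\sqrt{\Lambda_\pm}$ as $N\to\infty$.

The sector $k=0$ contains the Jordan pair (6) and two simple nonzero eigenvalues, which are real by conjugation symmetry. Only this sector enters the Jacobian on $X$, so the state is nondegenerate.

If $c_1>0$, then $\Lambda_+>\Lambda_->0$ in every other sector. For large $N$ its four eigenvalues are simple and nonzero, and conjugation symmetry makes them real. They are $O(\sqrt N)$ while $\mu\sim N$, so (S3) holds too.

If $c_1<0$, then $\Lambda_-<0$ for $k\ne0$, and $M$ has a nonreal conjugate pair. Finally, $c_1>0$ is equivalent to $\sin\delta<\cos\theta$, that is, to $\gamma_0<2\cos^2\theta$.

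**Theorem 2.** *Let $1\le\ell<m/2$ and $0<\gamma_0<2\cos(\pi\ell/m)$. For every sufficiently large $\mu$, state (11) continues to a soliton of charge $\ell$.*

*(a) If $\gamma_0<2\cos^2(\pi\ell/m)$ and $\gamma_\infty<1$, it is spectrally stable under (10), for suitable $\kappa_*,c>0$.*

*(b) If $\gamma_0>2\cos^2(\pi\ell/m)$, it is unstable for all small $\kappa$.*

## 5. Vortex solitons on the complete vertex

At $\gamma_0=0$, the state $W_j=\sqrt\mu\,e^{i\pi\ell j/m}$ solves the complete-vertex equations for $\mu>0$ and every $1\le\ell\le m-1$, because both coupling sums vanish. Any positive gain restricts the charge further.

### 5.1. Upper bound on the winding number

Fix $\gamma_0>0$, $\sigma$ and $\mu$ satisfying (7). Consider any family of solitons converging in $\ell^2$ to a vertex state as $\kappa\to0$. No symmetry is assumed.

Let $u$ be the value at a gain site of the vertex, and let $V$ be the sum of the values at the loss sites. The rest of the edge attached to $u$ solves

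$$(\tilde H_e-\mu)y+|y|^2y=\kappa ue_1,$$

where $\tilde H_e$ is the detached edge operator with profile $\gamma_n$. By (7), the small solution is unique. It equals $\kappa uY(\kappa^2|u|^2)$, where $Y(t)$ solves $(\tilde H_e-\mu)Y+t|Y|^2Y=e_1$ and is smooth in $(t,\kappa)$ near zero.

With $x=|u|^2$, the vertex equation becomes

$$\rho(x)u=V,\qquad \rho(x)=x-\mu+i\gamma_0-\kappa^2Y_1(\kappa^2x). \tag{18}$$

On a bounded interval of $x$ and for small $\kappa$, we have $\operatorname{Im}\rho>0$, and the third derivative of $x|\rho(x)|^2$ is $6+O(\kappa^2)$. By Rolle's theorem, $x|\rho(x)|^2=|V|^2$ has at most three roots there. Each root determines $u$, and hence the whole edge. So the gain sites take at most three distinct values, and likewise the loss sites.

Identify gain sites with equal values, and do the same for loss sites. The cycle in (4) becomes a closed walk of length $2m$ in a bipartite graph with at most three nodes on each side. Split it at repeated nodes into simple closed walks of lengths $2s$, with $s\le3$. The values of $s$ sum to $m$.

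Each piece has an integer winding number. Its modulus is at most $s-1\le2s/3$, since every step is smaller than $\pi$ in modulus. Summing over the pieces gives

$$|\ell|\le\lfloor2m/3\rfloor. \tag{19}$$

### 5.2. Existence of every allowed charge

**Three-level states.** Put $\Phi(x)=x[(x-\mu)^2+\gamma_0^2]$, and suppose that $\Phi(x)=t>0$ has three simple roots $x_1>x_2>x_3$. Define

$$\rho_a=x_a-\mu+i\gamma_0,\qquad \alpha_a=\arg\rho_a,\qquad T(t)=\sum_{a=1}^3\frac{n_a}{\rho_a}.$$

Here $0<\alpha_1<\alpha_2<\alpha_3<\pi$, and the $n_a$ are nonnegative integers with sum $m$ and $n_1,n_3\ge1$.

If $|T(t)|=1$, write $T=e^{-i\phi}$, where $\alpha_1<\phi<\alpha_3$. Set

$$V=\sqrt t\,e^{i\phi/2},\qquad p_a=V/\rho_a. \tag{20}$$

Then $|p_a|^2=x_a$ and $\sum n_a\bar p_a=V$. Placing $p_a$ on any $n_a$ gain sites and $\bar p_a$ on any $n_a$ loss sites gives a vertex state.

**Solvability and invertibility of the Jacobian.** Put $n_*=n_1+n_2$ and fix

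$$\tfrac{\sqrt3}2\,n_*<\gamma_0<n_*. \tag{21}$$

Let $t=\mu\eta^2$ with $\eta>\gamma_0$, and define $\alpha\in(0,\pi/2)$ by $\sin\alpha=\gamma_0/\eta$. As $\mu\to\infty$,

$$x_{1,2}=\mu\pm\eta\cos\alpha+O(\mu^{-1}),\qquad x_3=O(\mu^{-1}).$$

These expansions hold together with their $\eta$-derivatives, locally uniformly in $\eta$. Hence $T\to T_\infty=(n_1e^{-i\alpha}-n_2e^{i\alpha})/\eta$ in the same sense, where

$$|T_\infty|^2=\frac{(n_1-n_2)^2}{\eta^2}+\frac{4n_1n_2\gamma_0^2}{\eta^4}.$$

This function has a strictly negative derivative. It exceeds one at $\eta=\gamma_0$ and is at most one at $\eta=n_*$. It therefore equals one at a simple root $\eta\in(\gamma_0,n_*]$, where (21) gives $\alpha>\pi/3$. For large $\mu$, the equation $|T|=1$ has a simple root nearby.

Let $X$ impose $\mathcal{PT}$ symmetry and equality of gain edges with the same level $a$. The real Jacobian determinant of $p\mapsto(|p|^2-\mu+i\gamma_0)p$ at $p_a$ is $\Phi'(x_a)\ne0$. We can thus eliminate the $p_a$ in favour of $V$, leaving

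$$T(|V|^2)\,e^{2i\arg V}=1.$$

In polar coordinates its Jacobian is triangular, with nonzero diagonal entries $\partial|T|/\partial|V|$ and $2$. The state is nondegenerate.

**Winding number.** The phase difference from $p_a$ to $\bar p_b$ is

$$d_{ab}=\alpha_a+\alpha_b-\phi\in(-\pi,2\pi).$$

Since $\alpha_1<\phi$, we have $d_{1b}=d_{b1}<\pi$. As $\mu\to\infty$,

$$\alpha_2\to\pi-\alpha,\qquad \alpha_3\to\pi,\qquad \phi\to\phi_\infty\in[\alpha,\pi-\alpha).$$

The limit of $d_{22}$ is at most $2\pi-3\alpha<\pi$, and the limit of $d_{23}$ is $2\pi-\alpha-\phi_\infty>\pi$. Also $d_{33}>d_{23}$.

For large $\mu$, then, $d_{ab}$ must be reduced by $2\pi$ exactly for the pairs $23$, $32$ and $33$. The unreduced differences cancel around the cycle. Therefore $\ell$ is the number of these pairs on loss-to-gain steps minus their number on gain-to-loss steps.

Write the levels around the cycle as a concatenation of the following words, each starting at a gain site.

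| Word | Sites | Contribution to $\ell$ |
|---|---|---|
| $132231$ | 6 | 2 |
| $1331$ | 4 | 1 |
| $11$ | 2 | 0 |

Junctions between words contribute nothing. Reversing each word preserves the levels and exchanges gain and loss, which defines $\mathcal P$.

Given $1\le\ell\le2m/3$, use $\lfloor\ell/2\rfloor$ copies of the first word and, if $\ell$ is odd, one copy of the second. This takes $2\lceil3\ell/2\rceil\le2m$ sites. Fill the rest with the third word. The resulting state has charge $\ell$ and $n_*=m-\lceil\ell/2\rceil$, and it continues to $\kappa>0$ by Section 3.1.

**The six-edge junction.** For $n_1=n_2=n_3=1$, the logarithmic derivative of $\Phi-t$ at $\mu-i\gamma_0$ gives $T=-2i\gamma_0(\mu-i\gamma_0)/t$. The state is then explicit:

$$\Phi(x_a)=2\gamma_0\sqrt{\mu^2+\gamma_0^2},\qquad \phi=\frac\pi2+\arctan\frac{\gamma_0}\mu,\qquad W=(p_1,\bar p_3,p_2,\bar p_2,p_3,\bar p_1).$$

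In the limit $\mu\to\infty$ we have $\sin^2\alpha=\gamma_0/2$ and $\phi_\infty=\pi/2$, so $d_{22}<\pi$ already follows from $\alpha>\pi/4$. This state has charge two for every $1<\gamma_0<2$ and sufficiently large $\mu$.

### 5.3. Linear instability for eight or more edges

Let $m\ge4$. By Section 5.1, two gain edges carry identical fields. Perturbations that are opposite on these two edges and zero elsewhere do not change the coupling sums, so they form a reducing subspace of $\mathcal L$.

As $\kappa\to0$, the vertex block on this subspace tends to

$$\begin{pmatrix}2x-\mu+i\gamma_0&u^2\\-\bar u^2&-(2x-\mu)+i\gamma_0\end{pmatrix},\qquad x=|u|^2.$$

Its eigenvalues are $\omega=i\gamma_0\pm\sqrt{(3x-\mu)(x-\mu)}$. At least one has $\operatorname{Im}\omega\ge\gamma_0$, and it persists for small $\kappa$. This completes the proof of the following result.

**Theorem 3.** *Consider the complete vertex with $\gamma_0>0$ and $0<\sigma\le\infty$, and assume (7).*

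*(a) Every soliton family converging to a vertex state as $\kappa\to0$ satisfies $|\ell|\le\lfloor2m/3\rfloor$ for small $\kappa$, whenever its charge is defined.*

*(b) Every charge $1\le|\ell|\le\lfloor2m/3\rfloor$ is attained by such a family of $\mathcal{PT}$-symmetric solitons. It suffices to take $\gamma_0$ in (21) with $n_*=m-\lceil|\ell|/2\rceil$, and then $\mu$ sufficiently large.*

*(c) For $m\ge4$, every family in (a) is unstable for small $\kappa$, with growth rate at least $\gamma_0-o(1)$.*

## 6. Conclusions

Higher-degree $\mathcal{PT}$-symmetric junctions do support higher vortex charges, which answers the question of [9]. The maximal charge is $m-1$ for a ring vertex and, near the anticontinuum limit, $\lfloor2m/3\rfloor$ for a complete vertex. On the ring, every charge occurs in a spectrally stable soliton of the infinite lattice. The ring needs only nearest-neighbour couplings, which makes it the more natural candidate for the circuit realization sketched in [9].

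These results concern weak inter-dimer coupling and spectral stability. Strong coupling and nonlinear stability are not addressed. We have also not determined the stability of the six-edge three-level state, to which the argument of Section 5.3 does not apply.
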